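\documentclass[aps,pre]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Power-Law Growth of the Four-Point Correlation Length on Cooling in a Newtonian Glass-Forming Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove lower bounds on the four-point density correlations of a Lennard-Jones mixture that obeys Newton's equations. In a sufficiently large three-dimensional system at temperature $T$, the four-point susceptibility at the structural relaxation time $\tau_\alpha$ is at least of order $T^2\tau_\alpha/(\ln\tau_\alpha)^{7/4}$, even at fixed energy, momentum and initial positions. The correlation length is at least of order $T^{2/3}\tau_\alpha^{1/3}/(\ln\tau_\alpha)^{7/12}$. For the usual relaxation laws, earlier rigorous bounds grow only as powers of $\ln\tau_\alpha$. The proof rests on Galilean invariance and uses no elastic, hydrodynamic or mode-coupling approximation.
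\end{abstract}

\maketitle

The particles of a supercooled liquid relax in spatially correlated groups, although the static pair structure changes little on cooling \cite{review}. La\v{c}evi\'{c} et al.\ \cite{lacevic} measured this correlation with the four-point function $g_4(r,t)$ in a molecular dynamics simulation of a Lennard-Jones (LJ) mixture. They found that its range $\xi_4$ rises from about $0.8$ to $1.5$ particle diameters and overtakes the static correlation length. How $\xi_4$ and the susceptibility $\chi_4$ continue to grow with the relaxation time $\tau_\alpha$ is still under study \cite{recent}. Mode-coupling theory predicts $\chi_4\sim\tau_\alpha^{1/\gamma}$ with $\gamma>1$, and theories of activated rearrangements predict a power of $\ln\tau_\alpha$ \cite{mct,toninelli}.

Little has been proved. The strongest general bound we know of is that of Berthier et al.\ \cite{berthier}, $\chi_4\ge (T\,\partial q/\partial T)^2/c_V$, where $q$ is the mean overlap and $c_V$ the specific heat. For Arrhenius or Vogel-Fulcher relaxation it grows as a power of $\ln\tau_\alpha$. It comes from fluctuations of the total energy, so it gives nothing in the microcanonical ensemble of Ref.~\cite{lacevic}. Montanari and Semerjian \cite{ms} proved logarithmic growth of a different, static length in spin models, and left its relation to $\xi_4$ open.

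In this paper we prove that $\chi_4$ and $\xi_4$ grow at least as powers of $\tau_\alpha$, for the dynamics and the correlation function of Ref.~\cite{lacevic}. The mechanism is the one identified by Toninelli et al.\ \cite{toninelli}. They calculated that sound waves give $\chi_4\propto t$ in a harmonic solid, and suggested that this elastic regime may last until $\tau_\alpha$ in sufficiently cold liquids. Vibrational contributions to $\chi_4$ have since been seen in simulations \cite{shiba}, and long-range correlations due to momentum conservation have been found for observables linear in the displacements \cite{flenner}. We show that, up to a logarithm, linear growth is a lower bound for the full anharmonic liquid, however many rearrangements take place. Our method adapts Prosen's combination of quadratic conserved quantities with a light cone, devised to bound diffusion constants \cite{prosen}.

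We begin with definitions. Consider $N$ particles with masses $m_i$, positions ${\bf r}_i$ and momenta ${\bf p}_i=m_i{\bf v}_i$ in a periodic cube of dimension $d=2$ or $3$, at number density $\rho$. Write $M$, ${\bf P}$ and $H$ for the total mass, momentum and energy, and $X$ for the initial positions. Brackets denote the canonical average over initial states, with $k_B=1$, and $\|Y\|_p=\langle|Y|^p\rangle^{1/p}$. The overlap is
\begin{equation}
Q(t)=\sum_i o_i,\qquad o_i=\sum_j w\big({\bf r}_j(t)-{\bf r}_i(0)\big).
\end{equation}
At first we take $w$ to have bounded support and bounded first and second derivatives. The step function of Ref.~\cite{lacevic} is treated afterwards. We also allow the self overlap, in which only $j=i$ is kept; there $w$ need only be bounded, together with these derivatives. The four-point function and its integral are
\begin{equation}
\label{g4}
g_4({\bf r},t)=\frac{1}{N\rho}\Big\langle\sum_{ij}\delta\big({\bf r}-{\bf r}_j(0)+{\bf r}_i(0)\big)\,o_io_j\Big\rangle-\frac{\langle Q\rangle^2}{N^2},
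\qquad
\chi_4(t)=\rho\int d{\bf r}\,g_4=\frac{{\rm Var}\,Q}{N}.
\end{equation}
The susceptibility of Ref.~\cite{lacevic} is this $\chi_4$ divided by $\rho T$.

Since the variance depends on the ensemble, we also define
\begin{equation}
\chi_4^{\rm NVE}=\frac{\langle{\rm Var}(Q|H,{\bf P})\rangle}{N},\qquad
\chi_4^{\rm iso}=\frac{\langle{\rm Var}(Q|X)\rangle}{N},\qquad
\chi_4^{0}=\frac{\langle{\rm Var}(Q|X,H,{\bf P})\rangle}{N}.
\end{equation}
The first is the microcanonical susceptibility, averaged over the narrow canonical distribution of $H/N$ and ${\bf P}/N$. The second is the isoconfigurational one \cite{iso}. Further conditioning can only reduce a mean variance, so a lower bound on $\chi_4^0$ applies to all the others. Our only dynamical input is the two-point quantity
\begin{equation}
K(t)=-\int d{\bf r}\;G({\bf r},t)\,\nabla^2w({\bf r}),
\end{equation}
where $G$ is the van Hove function, or its self part for the self overlap. For the self overlap with $w=\cos({\bf k}\cdot{\bf r})$, $K=k^2F_s(k,t)$, where $F_s$ is the self-intermediate scattering function.

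The liquid may contain any finite number of species. We take the interaction range as the unit of length. Each pair potential $u$ and its force vanish continuously at $r=1$, and for $r<1$
\begin{equation}
u(r)\ge c_0r^{-12}-C_0,\qquad |u^{(n)}(r)|\le C_0r^{-12-n}\quad(n=0,1,2),
\end{equation}
with $c_0>0$. This covers LJ mixtures with a shifted-force or smoother cutoff. Fix any upper temperature $T_1$. The symbols $c$ and $C$ denote positive constants that may change from line to line. They depend on the potentials, the masses, $\rho$, $w$ and $T_1$, but never on $N$, $t$ or $T$.

Our main result is the following. There is a constant $C_1$ such that, with $R_t=C_1t(\ln t)^{7/12}$,
\begin{equation}
\label{main}
\chi_4^0(t)\;\ge\;c\,T^2K(t)^2\,\frac{t^{4-d}}{(\ln t)^{7d/12}}-C
\end{equation}
for all $T\le T_1$, $t\ge2$ and $N\ge R_t^{2d}$. The reason is that the fate of a particle up to time $t$ is decided within a distance $R_t$. The mean velocity of such a region fluctuates by about $(T/R_t^d)^{1/2}$, and Galilean invariance fixes exactly how a mean velocity changes the overlap. The proof has four steps.

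The first step is a static estimate of the type introduced by Ruelle \cite{ruelle}. Divide the box into cubic cells with sides between $1/2$ and $1$, labeled by their centers ${\bf x}$. Let $\ell_i$ be the distance from particle $i$ to its nearest neighbor, and let $\ell_{\bf x}$ be the least $\ell_i$ in cell ${\bf x}$. We claim that
\begin{equation}
\label{tail}
{\rm Prob}(\ell_{\bf x}<\delta)\le C\exp(-c\,\delta^{-12}).
\end{equation}
Hold all particles but $i$ fixed, and let $U_i$ be the interaction energy of $i$. The points within a small fixed distance of another particle fill at most a quarter of the box. By Markov's inequality, so do the points with more than a suitable fixed number of particles within unit distance. On the remaining half of the box, $U_i$ is at most a constant $E_0$. Hence ${\rm Prob}(U_i\ge E)\le2e^{-(E-E_0)/T_1}$ for $E\ge E_0$.

Call $i$ \emph{tight} if $\ell_j\ge\ell_i/2$ for every $j$ within unit distance of $i$. A tight particle with $\ell_i<1$ has at most $C\ell_i^{-d}$ such neighbors, so $U_i\ge c_0\ell_i^{-12}-C\ell_i^{-d}$. By translation invariance, the number density of tight particles with $\ell_i<\delta$ is therefore at most $2\rho\exp(-c\,\delta^{-12})$ for small $\delta$. A particle that is not tight has a neighbor whose $\ell$ is less than half its own. If $\ell_{\bf x}<\delta$, repeated moves to such neighbors end, after some $n\ge0$ moves, at a tight particle within distance $n$ of the cell and with $\ell<2^{-n}\delta$. Summing $C(1+n)^d\exp(-c\,2^{12n}\delta^{-12})$ over $n$ proves Eq.~(\ref{tail}) for small $\delta$. Increasing $C$ covers the other values.

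A cell holds at most $C(1+\ell_{\bf x}^{-d})$ particles. Thus its particle number, and the forces on its particles, have bounded moments of every order. Let $n_R$ be the number of particles in a ball of radius $R\ge1$, and let $Q_{\bf x}$ be the sum of $o_i$ over particles that start in cell ${\bf x}$. The canonical measure is stationary, so the H\"older and Minkowski inequalities give
\begin{equation}
\label{moments}
\|n_R\|_4\le CR^d,\qquad \|Q_{\bf x}\|_4\le C.
\end{equation}
The second bound also holds with $|o_i|$ in place of $o_i$.

The second step is a light cone. The use of stationarity for this purpose follows work on anharmonic lattices \cite{cone}. Let $Q_{\bf x}^R$ be the average of $Q_{\bf x}$ over the initial momenta of all particles that start farther than $R$ from ${\bf x}$. We claim that
\begin{equation}
\label{local}
\|Q_{\bf x}-Q_{\bf x}^R\|_2\le CR^{-4}\qquad\text{for all }R\ge R_t .
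\end{equation}
Construct a second trajectory, marked by a tilde, by drawing those momenta afresh from the Maxwell distribution. Both trajectories have canonical initial states. By Jensen's inequality it is enough to bound $\|Q_{\bf x}-\tilde Q_{\bf x}\|_2$.

Set $\delta=(A\ln R)^{-1/12}$, with $A$ a large constant. Call a trajectory \emph{regular} if, throughout $[0,t]$, every particle within $R$ of ${\bf x}$ has $|{\bf v}_i|\le\delta^{-6}$ and $\ell_i\ge\delta$. Let $\phi({\bf r})$ equal $1$ within $R$ of ${\bf x}$ and fall linearly to $0$ at distance $R+1$. Let $\psi(z)$ equal $0$ for $z\le1/2$, equal $1$ for $z\ge1$, and be linear in between. On an irregular trajectory, the function
\begin{equation}
\Psi=\sum_i\phi({\bf r}_i)\Big[\psi(\delta^6|{\bf v}_i|)+\sum_{j\ne i}\psi(\delta/r_{ij})\Big]
\end{equation}
reaches $1$ at some time. By stationarity, this has probability at most $\langle\Psi\rangle+t\langle|\dot\Psi|\rangle$. Each term of $\Psi$ or $\dot\Psi$ vanishes unless $|{\bf v}_i|\ge\delta^{-6}/2$ or $\ell_i\le2\delta$. In a given cell these events have probability at most $C\exp(-c\,\delta^{-12})$, by the Maxwell distribution and Eq.~(\ref{tail}). The accompanying factors are at most $C/\delta$ times particle numbers, speeds and forces, all with bounded moments. The Cauchy-Schwarz inequality in each cell gives, for $A$ large enough and $t\le R$,
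\begin{equation}
\label{irregular}
{\rm Prob}(\text{irregular})\le CtR^d\delta^{-1}R^{-cA}\le CR^{-16}.
\end{equation}

Now suppose that both trajectories are regular. Put $\omega=\delta^{-7}$, and at each time $s\le t$ define
\begin{equation}
y_i=\min\big\{1,\;|{\bf r}_i-\tilde{\bf r}_i|+|{\bf v}_i-\tilde{\bf v}_i|/\omega\big\},\qquad
D_i=\min\big\{|{\bf r}_i-{\bf x}|,\;|\tilde{\bf r}_i-{\bf x}|\big\}.
\end{equation}
With $h(r)=r^{-14}$ for $r\le1$ and $h=0$ otherwise, the pair force obeys
\begin{equation}
\label{force}
|{\bf F}({\bf r})-{\bf F}(\tilde{\bf r})|\le C\,[h(r)+h(\tilde r)]\,\min\{1,|{\bf r}-\tilde{\bf r}|\}.
\end{equation}
For $|{\bf r}-\tilde{\bf r}|\ge1$ this follows from $|{\bf F}|\le Ch$. Otherwise, integrate $\nabla{\bf F}$ along a path of length at most $C|{\bf r}-\tilde{\bf r}|$ that stays outside the ball of radius $\min(r,\tilde r)$.

Take a particle with $y_i<1$ and $D_i\le R-2$. Any $j$ that interacts with it, in either trajectory, lies within $R$ of ${\bf x}$ in that trajectory and has $D_j\le D_i+2$. These neighbors are at least $\delta$ from each other and from $i$, so $\sum_jh(r_{ij})\le C\delta^{-14}=C\omega^2$, and likewise with tildes. For the pair $ij$, the minimum in Eq.~(\ref{force}) is at most $y_i+y_j$. Newton's equations then give
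\begin{equation}
\label{growth}
\frac{dy_i}{ds}\le C\omega\max_{j:\,D_j\le D_i+2}y_j,\qquad \Big|\frac{dD_i}{ds}\Big|\le\delta^{-6}\le\omega ,
\end{equation}
where derivatives are taken from the right. These bounds also hold when $y_i=1$, since $y_i$ cannot then increase.

Let $Z(s)$ be the larger of $e^{2-R}$ and $\max_ie^{-D_i}y_i$. Initially $Z=e^{2-R}$, because $y_i=0$ within distance $R$. Whenever $Z>e^{2-R}$, a maximizing particle has $D_i<R-2$, and Eq.~(\ref{growth}) gives $dZ/ds\le C\omega Z$. Hence $Z(t)\le e^{2-R+C\omega t}$. Since $\omega=(A\ln R)^{7/12}$, a large enough $C_1$ ensures $C\omega t\le R/2$ for all $R\ge R_t$. It follows that $y_j(t)\le e^{2-R/4}$ whenever $D_j(t)\le R/4$.

This covers every particle that contributes to $Q_{\bf x}$ or $\tilde Q_{\bf x}$. For the full overlap, such a particle ends within a fixed distance of ${\bf x}$. For the self overlap, it starts in the cell and travels at most $\omega t$. Since $\nabla w$ is bounded, regular trajectories contribute at most $Ce^{-R/4}$ to $\|Q_{\bf x}-\tilde Q_{\bf x}\|_2$. By Eqs.~(\ref{moments}) and (\ref{irregular}), the others contribute at most $C(R^{-16})^{1/4}$. This proves Eq.~(\ref{local}).

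The light cone also gives an upper bound. If two cells are a distance $D\ge3R_t$ apart, $Q_{\bf x}^{D/3}$ and $Q_{{\bf x}'}^{D/3}$ depend on disjoint sets of momenta and are independent at fixed $X$. Therefore
\begin{equation}
\label{upper}
\big\langle|{\rm Cov}(Q_{\bf x},Q_{{\bf x}'}|X)|\big\rangle\le CD^{-4}\quad(D\ge3R_t),\qquad \chi_4^{\rm iso}(t)\le CR_t^d ,
\end{equation}
where the second bound follows by summing over pairs of cells.

The third step uses Galilean invariance. Adding $m_i{\bf v}$ to every initial momentum adds ${\bf v}t$ to every ${\bf r}_j(t)$. Shifting the Maxwell distribution instead, we obtain
\begin{equation}
N\int d{\bf r}\;G({\bf r},t)\,w({\bf r}+{\bf v}t)=\big\langle Q\,e^{({\bf v}\cdot{\bf P}-Mv^2/2)/T}\big\rangle .
\end{equation}
The Laplacian of both sides at ${\bf v}=0$ is the exact sum rule
\begin{equation}
\label{sumrule}
\big\langle Q\,(P^2-dMT)\big\rangle=-NT^2t^2K(t).
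\end{equation}
Used directly, it gives no extensive bound on ${\rm Var}\,Q$, because $P^2$ has a variance of order $N^2$. We therefore keep only the nearby pairs in $P^2$.

For a symmetric matrix $B$ that depends on $X$ alone, define from the initial momenta
\begin{equation}
\label{form}
\Phi[B]=\sum_{ij}B_{ij}\,({\bf p}_i\cdot{\bf p}_j-d\,m_iT\delta_{ij}),\qquad
\langle\Phi[B]^2|X\rangle=2dT^2\sum_{ij}B_{ij}^2m_im_j .
\end{equation}
The second formula follows from Wick's theorem. Write $R=R_t$ from here on, and split $P^2-dMT=\Phi+\Phi'$. The part $\Phi$ contains the terms with $i\ne j$ and $r_{ij}(0)\le2R$. The part $\Phi'$ contains the diagonal terms and the pairs with $r_{ij}(0)>2R$. By Eqs.~(\ref{moments}) and (\ref{form}),
\begin{equation}
\label{norm}
\|\Phi\|_2\le CT\,(NR^d)^{1/2}.
\end{equation}

To bound the effect of $\Phi'$, use the finite telescoping sum
\begin{equation}
Q_{\bf x}=Q_{\bf x}^R+\sum_{n\ge0}\big(Q_{\bf x}^{2^{n+1}R}-Q_{\bf x}^{2^nR}\big).
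\end{equation}
If a function depends only on $X$ and the momenta inside some ball, it is orthogonal to every term of $\Phi'$ that involves a particle outside that ball. In the ball of radius $R$ no two particles are more than $2R$ apart. Only diagonal terms survive there, and their sum has norm at most $CTR^{d/2}$. In the ball of radius $2^{n+1}R$, the surviving terms have norm at most $CT(2^nR)^d$. With Eq.~(\ref{local}),
\begin{equation}
|\langle Q_{\bf x}\Phi'\rangle|\le CTR^{d/2}+CT\sum_{n\ge0}(2^nR)^{d-4}\le CTR^{d/2}.
\end{equation}
There are at most $CN$ cells, so Eq.~(\ref{sumrule}) yields
\begin{equation}
\label{signal}
|\langle Q\Phi\rangle|\ge NT\big(Tt^2|K|-CR^{d/2}\big).
\end{equation}

The fourth step removes the fluctuations of $H$ and ${\bf P}$. Let a bar denote the average at fixed $X$, $H$ and ${\bf P}$. With these fixed, the vectors ${\bf z}_i=({\bf p}_i-m_i{\bf P}/M)/\sqrt{m_i}$ are uniformly distributed on a sphere in the subspace $\sum_i\sqrt{m_i}\,{\bf z}_i=0$. Writing $\hat T=\sum_iz_i^2/[d(N-1)]$, we have $\overline{{\bf z}_i\cdot{\bf z}_j}=-d\hat T\sqrt{m_im_j}/M$ for $i\ne j$. Thus
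\begin{equation}
\bar\Phi=\frac{P^2-dM\hat T}{M^2}\sum_{i\ne j:\;r_{ij}(0)\le2R}m_im_j .
\end{equation}
The prefactor is independent of $X$, has mean zero, and has norm at most $CT/N$. The sum has norm at most $CNR^d$. Hence $\|\bar\Phi\|_2\le CTR^d$, and $\bar\Phi$ has mean zero at fixed $X$. By Eq.~(\ref{upper}) and the condition $N\ge R^{2d}$,
\begin{equation}
\label{ensemble}
|\langle Q\bar\Phi\rangle|\le(N\chi_4^{\rm iso})^{1/2}\|\bar\Phi\|_2\le CTN^{1/2}R^{3d/2}\le CNTR^{d/2}.
\end{equation}
Finally, $\langle Q\Phi\rangle-\langle Q\bar\Phi\rangle=\langle(Q-\bar Q)\Phi\rangle$, whose modulus is at most $(N\chi_4^0)^{1/2}\|\Phi\|_2$. Equations (\ref{norm}), (\ref{signal}) and (\ref{ensemble}) give
\begin{equation}
\sqrt{\chi_4^0}\ge c\,Tt^2|K|\,R^{-d/2}-C .
\end{equation}
Inserting $R=R_t$ and using $(\alpha-\beta)_+^2\ge\alpha^2/2-\beta^2$ for $\alpha,\beta\ge0$ completes the proof of Eq.~(\ref{main}).

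We now turn to the step function $w=\Theta(a-r)$ of Ref.~\cite{lacevic}. Let $q_a(t)=\langle Q\rangle/N$ be its mean overlap, and set
\begin{equation}
\Delta(t)=q_a(t)-2^{-d}q_{2a}(t).
\end{equation}
The subtraction cancels the background of random overlaps. When $2a$ lies inside the repulsive core, $\Delta$ starts near $1-2^{-d}$, and it vanishes once the structure has relaxed.

Let $W(r)$ be the radial solution of $-\nabla^2W=\Theta(a-r)-2^{-d}\Theta(2a-r)$ that vanishes for $r\ge2a$. It exists because the right side has zero integral. By Gauss's law $W'\le0$, and the second derivatives of $W$ are bounded. Equation (\ref{main}) therefore applies to $W$, with $K=\Delta$. Moreover, $W$ is a superposition of steps,
\begin{equation}
W(r)=\int_0^{2a}da'\,|W'(a')|\,\Theta(a'-r),
\end{equation}
with total weight $W(0)$. Since $\sqrt{\chi_4^0}$ obeys the triangle inequality as a function of $w$, the sharp-step susceptibilities satisfy
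\begin{equation}
\label{step}
\sup_{a'\le2a}\chi_4^0(t;a')\ge c\,T^2\Delta(t)^2\,\frac{t^{4-d}}{(\ln t)^{7d/12}}-C .
\end{equation}
The supremum matches the practice of Ref.~\cite{lacevic}, where the overlap radius is chosen to maximize the signal.

To obtain a length, define $\xi_4(t)$ as the smallest $\xi\ge1$ for which the ball of radius $\xi$ contains at least half of the integral of $g_4$. This requires no fit. The subtracted term in Eq.~(\ref{g4}) only lowers $g_4$, so the bound on $\sum|o_i|$ in each cell gives
\begin{equation}
\label{near}
\rho\int_{r\le\xi}d{\bf r}\,g_4\le\frac1N\Big\langle\sum_{ij:\;r_{ij}(0)\le\xi}|o_io_j|\Big\rangle\le C\xi^d\qquad(\xi\ge1).
\end{equation}
Hence $\xi_4^d\ge c\chi_4$. The same holds in the microcanonical ensemble, where only the subtracted constant differs. It also holds for all steps with $a'\le2a$, with a common constant.

Let $\tau_\alpha$ be the time at which $F_s$, or $\Delta$ for the step function, falls to a fixed positive threshold such as $1/e$. Then $|K(\tau_\alpha)|$ is a fixed constant by definition. In three dimensions, with the overlap radius chosen as in Eq.~(\ref{step}), we conclude that
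\begin{equation}
\label{final}
\chi_4(\tau_\alpha)\ge c\,\frac{T^2\,\tau_\alpha}{(\ln\tau_\alpha)^{7/4}}-C,\qquad
\xi_4(\tau_\alpha)\ge c\,\frac{T^{2/3}\,\tau_\alpha^{1/3}}{(\ln\tau_\alpha)^{7/12}} .
\end{equation}
The maxima over time are at least as large. No assumption is made about the shape of the relaxation or the temperature dependence of $\tau_\alpha$.

The result also constrains fitted lengths. If an exponential envelope $A_4e^{-r/\xi}$, of the kind used in Ref.~\cite{lacevic}, lies above $g_4$ for all $r\ge1$, then Eq.~(\ref{near}) gives $\chi_4\le C(1+A_4\xi^3)$. For an Ornstein-Zernike envelope $A_4e^{-r/\xi}/r$ it gives $\chi_4\le C(1+A_4\xi^2)$. With a bounded amplitude, and $T$ bounded away from zero, $\xi$ must therefore grow at least as $\tau_\alpha^{1/3}$ or $\tau_\alpha^{1/2}$, respectively, up to logarithms.

In two dimensions the exponents for the isoconfigurational fluctuations are determined exactly. Define $\xi_4^{\rm iso}$ by applying the same half-weight rule to $\langle{\rm Cov}(Q_{\bf x},Q_{{\bf x}'}|X)\rangle$. Equation (\ref{moments}) gives $(\xi_4^{\rm iso})^d\ge c\chi_4^{\rm iso}$, and Eq.~(\ref{upper}) gives $\xi_4^{\rm iso}\le3R_t$ once $\chi_4^{\rm iso}$ is large. For $d=2$, and $T$ bounded away from zero, Eq.~(\ref{main}) then shows that $\chi_4^{\rm iso}(\tau_\alpha)\sim\tau_\alpha^2$ and $\xi_4^{\rm iso}(\tau_\alpha)\sim\tau_\alpha$, up to powers of $\ln\tau_\alpha$.

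For $d=3$, Eq.~(\ref{main}) has the same dependence on $T$, $k$ and $t$ as the harmonic result of Ref.~\cite{toninelli}, apart from the logarithm. A higher power of $t$ is therefore not to be expected in general. The harmonic calculation suggests a range proportional to $t$. We have proved only that $\xi_4^{\rm iso}$ lies between $\tau_\alpha^{1/3}$ and $\tau_\alpha$, up to logarithms, and closing this gap remains open.

A supercooled liquid is metastable, so it matters where equilibrium was used. The proof needs initial momenta that are Maxwellian and independent of the positions. It also needs Eq.~(\ref{tail}), and a Gaussian tail for the speeds in each cell, at every time up to $t$. The results hold for any initial ensemble with these properties, including one that excludes the crystal.

The length in Eq.~(\ref{final}) should be distinguished from the size of a cooperatively rearranging region. Its growth is forced by momentum conservation. Neither $\chi_4\sim\tau_\alpha^{1/\gamma}$ nor $\xi_4\sim(\ln\tau_\alpha)^{\zeta}$, for any $\zeta$, can be the asymptotic law for the overlap in an infinite Newtonian liquid. Such laws may still describe small systems, stochastic dynamics, or Galilean-invariant observables such as bond breaking \cite{shiba}, for which the right side of Eq.~(\ref{sumrule}) is zero. Our constants are not optimized, and our condition on $N$ requires boxes much wider than the distance sound travels in a time $\tau_\alpha$. The bounds thus give no numerical prediction for the $8000$ particles of Ref.~\cite{lacevic}. They show that the growth seen there must continue without limit in a large system as $\tau_\alpha$ diverges at a positive temperature, or faster than any power of $1/T$ as $T\to0$.

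\end{document}
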